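# Primitive ideals of the Dunkl total angular momentum algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dunkl total angular momentum algebra (TAMA) is the centraliser of the Lie superalgebra $\mathfrak{osp}(1|2)$ that contains the Dunkl–Dirac operator. We determine the annihilators of all its infinite-dimensional irreducible representations, for every real reflection group, every dimension and every complex parameter. The answer is a Howe correspondence. Each annihilator comes from a unique pair of primitive ideals, one in the rational Cherednik algebra and one in $U(\mathfrak{osp}(1|2))$, and we count the annihilators coming from each pair. In dimension four we also identify the algebra itself: its central quotients are corners of symplectic reflection algebras built on the spinor space.

## 1. Introduction

The total angular momentum operators are symmetries of the Dirac operator, and they form one half of the Howe dual pair $(\mathsf{Pin}(n),\mathfrak{osp}(1|2))$. This duality accounts for their action on monogenic polynomials. Dual pairs also govern infinite-dimensional representations: they produce primitive ideals such as the Joseph ideal [LS], and the corresponding quotients appear in physics as higher-spin algebras [BD].

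Let $W$ be a real reflection group acting on a complexified Euclidean space $V$ of dimension $n$. Let $H_\kappa$ be its rational Cherednik algebra [EG] and $\mathcal C$ the Clifford algebra of $V$. The superalgebra $\mathfrak g=\mathfrak{osp}(1|2)$ survives inside $H_\kappa\otimes\mathcal C$ [OSS], and its graded centraliser $\mathfrak O_\kappa$ is the TAMA. Generators of $\mathfrak O_\kappa$ were found in [Os] and its centre in [CDMO22]; relations in the undeformed case are studied in [CDMO25]. Its scalar analogue, the Dunkl angular momentum algebra, is treated in [FH, CDM, BFH].

Published work on the representations of $\mathfrak O_\kappa$ concerns finite-dimensional modules, mostly for particular groups, such as $\mathbb Z_2^3$ [Hu] and $\mathsf D_{2m}\times\mathbb Z_2$ [DLOV]. De Martino, Langlois-Rémillard and Oste [DLO] treat $\mathsf D_{2m_1}\times\mathsf D_{2m_2}$ in dimension four, using a triangular subalgebra that need not exist for other groups. In this paper we address the infinite-dimensional representations, for all $W$ and $\kappa$. As for enveloping algebras, the natural problem is to classify their annihilators. Finite-dimensional representations are not classified here.

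The main results are a classification of the primitive ideals of infinite codimension in $\mathfrak O_\kappa$ (Theorem 5.1) and a description of the algebra in dimension four (Theorem 6.1 and Corollary 6.2). The first attaches to each such ideal a unique pair of primitive ideals of $H_\kappa$ and $U(\mathfrak g)$. It also says which pairs occur, gives the Gelfand–Kirillov dimensions and counts the ideals over each pair. The second shows that for $n=4$ the central quotients of $\mathfrak O_\kappa$ are corners of symplectic reflection algebras. They are Morita equivalent to these algebras outside an explicit finite set of central characters.

To obtain both results, we add one dimension to $V$ and pass to a Hamiltonian reduction of a Cherednik algebra by $\mathfrak{sl}(2)$. We use the localisation theorem of Bezrukavnikov and Etingof [BE]. The closest earlier results are Losev's classification of the primitive ideals of symplectic reflection algebras [Lo] and the work of Musson and Van den Bergh on torus invariants of Weyl algebras [MV]. The microlocal argument in Proposition 4.4 follows ideas of Ginzburg [Gi] and Losev. Section 6 deforms the oscillator realisation of $\mathfrak{so}(5)=\mathfrak{sp}(4)$. It is related to Vasiliev's deformed oscillators [Va], and its commutative counterpart for $\mathbb Z_2^5$ is related to the hyperpolygon spaces of [BCRSW].

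The article is organised as follows. Section 2 describes the primitive quotients of $H_\kappa$. Section 3 introduces the TAMA and the reduced algebra. Section 4 classifies the prime ideals of the reduced algebra, and Section 5 transfers the result to the TAMA. Section 6 treats dimension four.

## 2. Rational Cherednik algebras and cuspidal pairs

### 2.1. Definitions and notations

The group $W$ may be reducible and may fix nonzero vectors. Let $R$ be its root system, with roots of length one, and let $\kappa:R\to\mathbb C$ be $W$-invariant. The algebra $H=H_\kappa(V,W)$ is generated by $W$ and elements $x_a,\xi_a$, linear and $W$-equivariant in $a\in V$, with $[x_a,x_b]=[\xi_a,\xi_b]=0$ and

$$[\xi_a,x_b]=(a,b)+2\sum_{\alpha\in R_+}\kappa_\alpha(\alpha,a)(\alpha,b)s_\alpha .$$

In an orthonormal basis, put

$$|x|^2=\sum x_i^2,\qquad h=\tfrac12\sum(x_i\xi_i+\xi_ix_i),\qquad \Delta=\sum\xi_i^2,\qquad \sigma=\sum_{\alpha\in R_+}\kappa_\alpha s_\alpha .$$

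The first three elements span a Lie algebra $\mathfrak s\cong\mathfrak{sl}(2)$. Its adjoint action integrates to $G=\mathsf{SL}(2)$, which acts linearly on each pair $(x_a,\xi_a)$. The algebra $H^G$ is generated by $W$ and the elements $\ell_{ij}=x_i\xi_j-x_j\xi_i$ [CDM, BFH].

We filter $H$ by giving $x_a,\xi_a$ degree one. Then $\operatorname{gr}H=\mathbb C[V^2]\rtimes W$, where $V^2=V\oplus V$, and its centre is $\mathsf P=\mathbb C[V^2]^W$. For a finitely generated module $M$, the characteristic variety $\operatorname{Ch}M\subset V^2$ is the preimage of the support of $\operatorname{gr}M$ over $\mathsf P$.

### 2.2. Localisation along a stratum

**Notation 2.1.** Let $W'$ be a parabolic subgroup, with root system $R'$. Write $V=V'\oplus V''$, where $V''$ is the fixed space of $W'$ and $V'$ is its orthogonal complement. Put $d=\dim V''$ and $H'=H_\kappa(V',W')$. Primes and double primes denote objects attached to $V'$ and $V''$.

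Let $U\subset V''$ be the set of points with stabiliser $W'$. The normaliser of $W'$ is $W'\rtimes N$, where $N$ is the stabiliser of a set of simple roots of $R'$ [Ho]. The group $N$ acts freely on $U$.

Let $f\in\mathbb C[V]^W$ be the sum of the distinct $W$-translates of $\prod_{\alpha\in R_+\setminus R'}x_\alpha^2$. Among the points whose stabiliser has a fixed space of dimension at most $d$, those where $f\ne0$ form $WU$. Since $\operatorname{ad}f$ is locally nilpotent, we may invert $f$.

An $H[f^{-1}]$-module $M$ is *supported on $WU$* if the ideal of $WV''$ in $\mathbb C[V]$ acts locally nilpotently on it. Such a module is the direct sum of its components along the translates of $U$. We write $m\mapsto m_U$ for the projection onto the component $M_U$.

**Proposition 2.2** ([BE, Theorem 3.2 and §3.7]). *The functor $M\mapsto M_U$ is an equivalence from the modules supported on $WU$ to the $N$-equivariant $H'\otimes\mathcal D(U)$-modules on which the $x_a$, $a\in V'$, act locally nilpotently. The actions of $W'$, $N$ and $\mathbb C[V]$ on $M_U$ are obtained by restriction, and*

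$$(\xi_am)_U=(\xi_{a'}+\partial_{a''})m_U-\sum_{\alpha\in R_+\setminus R'}\kappa_\alpha(\alpha,a)\,x_\alpha^{-1}(s_\alpha m)_U. \tag{2.1}$$

The formula in [BE] differs from (2.1) by conjugation with $\prod_{\alpha\in R_+\setminus R'}x_\alpha^{\kappa_\alpha}$. In our gauge, $|x|^2$ and $h$ act on $M_U$ as $|x'|^2+|x''|^2$ and $h'+h''$. The usual formula for the Dunkl Laplacian, applied to $W$ and to $W'$, gives

$$(\Delta m)_U=(\Delta'+\Delta'')m_U-\sum_{\alpha\in R_+\setminus R'}\kappa_\alpha\,x_\alpha^{-2}(\kappa_\alpha m-s_\alpha m)_U. \tag{2.2}$$

**Definition 2.3.** A *cuspidal pair* $(W',L)$ consists of a parabolic subgroup and a finite-dimensional simple $H'$-module. We allow $W'=1$ and $L=\mathbb C$. We write $N_L\subset N$ for the stabiliser of the isomorphism class of $L$.

The group $N_L$ acts linearly on $L$, compatibly with $H'$. To see this, it suffices to extend the lowest weight $\tau$ of $L$ to $W'\rtimes N_L$. The stabiliser of $\tau$ among the diagram automorphisms of $W'$ is a product of wreath products $A\wr S_k$ with $A\subset S_3$. Each such $A$ has trivial Schur multiplier, so the extension exists.

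Let $\mathcal E$ be the space of $W'$-equivariant functions $\phi:W\to L$. The group $N_L$ acts on it by $(\gamma\phi)(w)=\gamma\,\phi(\gamma^{-1}w)$. This is a free $\mathbb CN_L$-module, because $N_L$ permutes the cosets $W'w$ freely. The group $G$ acts on $L$ by integrating $\mathfrak s'$, hence on $\mathcal E$, and it commutes with $N_L$. The algebra

$$\mathcal D_L=(\operatorname{End}\mathcal E\otimes\mathcal D(U))^{N_L}$$

is simple, since $N_L$ acts freely on $U$.

Identifying $m$ with the function $w\mapsto(wm)_U$, Proposition 2.2 gives a homomorphism $\theta:H[f^{-1}]\to\mathcal D_L$. Here $W$ acts by right translation, $(\theta(x_a)\phi)(w)=x_{wa}\phi(w)$, and

$$(\theta(\xi_a)\phi)(w)=(\xi_{(wa)'}+\partial_{(wa)''})\phi(w)-\sum_{\alpha\in R_+\setminus R'}\kappa_\alpha(\alpha,wa)\,x_\alpha^{-1}\phi(s_\alpha w).$$

Restriction along $\theta$ identifies the $\mathcal D_L$-modules with those $M$ for which $M_U$ is, over $H'$, a direct sum of $N$-conjugates of $L$. This full subcategory is closed under submodules, so $\theta$ is surjective. We set

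$$I(W',L)=H\cap\ker\theta .$$

These ideals are prime, and non-conjugate pairs give different ideals. By Losev's theorem [Lo], the primitive ideals of $H$ are indexed by the conjugacy classes of cuspidal pairs, so they are exactly the $I(W',L)$.

### 2.3. A filtration on the primitive quotients

Let $F_k\mathcal D(U)$ be spanned by the operators $g\,\partial^\beta$ with $g\in\mathbb C[U]$ homogeneous and $\deg g+|\beta|\le k$. Placing $\operatorname{End}\mathcal E$ in degree zero gives a separated $\mathbb Z$-filtration on $\mathcal D_L$. We restrict it to $\bar H=H/I(W',L)$. Put

$$\Lambda=(\operatorname{End}\mathcal E\otimes\mathbb C[V''\oplus V''])^{N_L}.$$

**Lemma 2.4.** *The filtration $F$ is a $G$-stable good filtration of the $H$-module $\bar H$, and $\operatorname{gr}_F\bar H$ is a $G$-stable subalgebra of $\Lambda$. As $\mathsf P$-modules, $\operatorname{gr}_F\bar H$ and $\Lambda$ coincide at every pair $(a,b)\in V''\oplus V''$ whose span meets $U$. In particular, $\operatorname{GKdim}\bar H=2d$.*

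*Proof.* The $x_a$ with $a\in V'$ are nilpotent on $L$, so $x_\alpha^{-1}\in F_{-1}$ for $\alpha\notin R'$. Thus $\theta$ respects the filtrations, and $\mathsf P$ acts on $\operatorname{gr}\mathcal D_L$ by restriction to $V''\oplus V''$.

By (2.2), $\theta(\mathfrak s)$ agrees modulo $F_{-2}$ with the diagonal of $\mathfrak s'\oplus\mathfrak s''$. Hence $\operatorname{ad}\mathfrak s$ preserves $F$. It acts on

$$\operatorname{gr}\mathcal D_L=(\operatorname{End}\mathcal E\otimes\mathbb C[U\times V''])^{N_L}$$

through its natural actions on $\mathcal E$ and on $V''\oplus V''$.

This action is locally finite on $\operatorname{gr}_F\bar H$. The poles of a locally finite element lie on a $G$-stable divisor, and no hyperplane $x_\alpha=0$ is $G$-stable. Hence $\operatorname{gr}_F\bar H\subset\Lambda$. Since $\Lambda$ is nonnegatively graded and finite over $\mathsf P$, the filtration is good.

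Every element of $\mathcal D_L$ is sent into $\bar H$ by a power of $f$. So the support of $\Lambda/\operatorname{gr}_F\bar H$ misses $U\times V''$. That support is $G$-stable, which finishes the proof. ∎

## 3. Total angular momentum algebra

### 3.1. Dual pair

Let $e_1,\dots,e_n$ generate $\mathcal C$, with $\{e_i,e_j\}=2\delta_{ij}$. Write $\gamma_\alpha=\sum_i\alpha_ie_i$, and let $\varepsilon$ be the multiple of $e_1\cdots e_n$ normalised, up to sign, by $\varepsilon^2=1$. In the superalgebra $B=H\otimes\mathcal C$, the elements $\underline D=\sum\xi_ie_i$ and $\underline x=\sum x_ie_i$ satisfy

$$\underline D^2=\Delta,\qquad \underline x^2=|x|^2,\qquad\{\underline D,\underline x\}=2h,\qquad[h,\underline x]=\underline x,\qquad[\Delta,\underline x]=2\underline D .$$

Together with $\mathfrak s$ they span $\mathfrak g\cong\mathfrak{osp}(1|2)$. The adjoint action of $\mathfrak g$ on $B$ is locally finite, hence completely reducible. The TAMA is $\mathfrak O=B^{\mathfrak g}$.

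The Scasimir

$$\mathcal S=\tfrac12([\underline D,\underline x]-1)=\tfrac{n-1}2+\sigma-\sum_{i<j}\ell_{ij}e_ie_j \tag{3.1}$$

anticommutes with $\underline D$ and $\underline x$ and commutes with $\mathfrak O$. The element $Z=\mathcal S\varepsilon$ lies in $\mathfrak O$, and $Z^2=\mathcal S^2$ is central. If $n$ is odd, $Z$ is central. If $n$ is even, $Z$ commutes with even elements and anticommutes with odd ones.

**Definition 3.1.** For $\lambda\in\mathbb C$, put $\mathfrak O^\lambda=\mathfrak O/(Z^2-\lambda^2)$ if $n$ is even and $\lambda\ne0$. Otherwise put $\mathfrak O^\lambda=\mathfrak O/(Z-\lambda)$.

By Schur's lemma, every simple $\mathfrak O$-module factors through some $\mathfrak O^\lambda$. When $n$ is even and $Z^2$ acts by zero, this uses that $Z$ is a normal element.

The primitive ideals of the superalgebra $U(\mathfrak g)$ are the following [Pi]:

- $J_\lambda=(\mathcal S^2-\lambda^2)$ for $\lambda\neq0$, and $J_0=(\mathcal S)$;
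- for $\lambda\in\frac12+\mathbb Z$, the annihilator $J^{\rm fin}_\lambda\supset J_\lambda$ of the simple module of dimension $2|\lambda|$.

All of them are stable under the antipode. For such an ideal $J$ and an ideal $I\subset H$, define

$$\Theta(I,J)=\mathfrak O\cap(IB+BJ).$$

This is an ideal of $\mathfrak O$. We use the same notation for its image in $\mathfrak O^\lambda$.

### 3.2. The reduced algebra

Let $Q=H/H\mathfrak s$ and

$$\mathfrak J=\mathfrak J_\kappa(V,W)=Q^G=H^G/(H^G\cap H\mathfrak s).$$

The algebra $\mathfrak J$ is Noetherian, because $\operatorname{gr}\mathfrak J$ is finite over $\mathsf P^G$. It acts on the $\mathfrak s$-invariants of every $H$-module, and $Q$ is an $H$–$\mathfrak J$-bimodule. For an ideal $I\subset H$, let $\Theta(I)\subset\mathfrak J$ be the image of $I^G$.

**Lemma 3.2.** *The element $p=\frac34-\frac12\mathcal S$ of $\mathfrak J\otimes\mathcal C$ is idempotent, and $(B/B\mathfrak g)^{\mathfrak g}\cong p(\mathfrak J\otimes\mathcal C)p$. Moreover,*

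$$p\,e_i\,p=-2\sum_{\alpha\in R_+}\kappa_\alpha\alpha_i\,s_\alpha\gamma_\alpha\,p. \tag{3.2}$$

*Proof.* Let $m$ be a vector in a $B$-module with $\mathfrak sm=0$. Then $pm=m-\frac12\underline D\,\underline x\,m$, and the relations above give $\underline D\,pm=\underline x\,pm=0$. So $p$ projects the $\mathfrak s$-invariants onto the $\mathfrak g$-invariants. Hence $B/B\mathfrak g$ is the direct summand of $B/B\mathfrak s$ cut out by $p$, which gives the first claims.

If $\mathfrak gm=0$, then $\underline x\,e_im=2x_im$. Therefore $pe_im=e_im-[\underline D,x_i]m$, and the defining relation of $H$ gives (3.2). ∎

### 3.3. Adding one dimension

Let $V^+=V\oplus\mathbb C$, with new generators $x_0,\xi_0,e_0$, and let $s_0$ be the reflection in the new coordinate. Put $W^+=W\times\langle s_0\rangle$ and give $s_0$ the parameter $\lambda$. There is one exception: **if $n$ is even and $\lambda=0$, we take $W^+=W$.** A superscript $+$ denotes the objects attached to $(V^+,W^+)$.

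We have $H^+=H\otimes H^0$, where $H^0$ is the rank-one algebra with $[\xi_0,x_0]=1+2\lambda s_0$. It has a finite-dimensional simple module exactly when $\lambda\in\frac12+\mathbb Z$. That module is then unique and has dimension $2|\lambda|$. Let $I^{\rm fin}$ be its annihilator.

**Proposition 3.3.** *There is a simple module $\mathbb S$ of the even Clifford algebra $\mathcal C^+_{\bar0}$ such that*

$$\mathfrak O^\lambda\cong p(\mathfrak J^+\otimes\operatorname{End}\mathbb S)p .$$

*Under this isomorphism, $\Theta(I,J_\lambda)$ corresponds to $\Theta(I\otimes H^0)$, and $\Theta(I,J^{\rm fin}_\lambda)$ corresponds to $\Theta(I\otimes H^0+H\otimes I^{\rm fin})$.*

*Proof.* Let $\mathcal U$ be the subalgebra of $B^+$ generated by $x_0e_0$ and $\xi_0e_0$. It is a quotient of $U(\mathfrak g)$, in which $\mathcal S$ becomes $\lambda s_0$. The monomials $\underline x^a\underline D^b\mathcal S^c$ span $U(\mathfrak g)$, so the PBW theorem for $H^0$ shows that $\mathcal U=U(\mathfrak g)/J_\lambda$.

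Let $B^\flat=B\,\hat\otimes\,\mathcal U\subset B^+$. It contains the diagonal copy $\mathfrak g^+$ of $\mathfrak g$. Modulo $B^\flat\mathfrak g^+$, an element of $U(\mathfrak g)$ in the second factor may be replaced by its antipode in the first. Hence $B^\flat/B^\flat\mathfrak g^+=B/BJ_\lambda$. By complete reducibility, its invariants form the algebra

$$\mathfrak O^\flat=\mathfrak O/(Z^2-\lambda^2)\quad(\lambda\neq0),\qquad \mathfrak O^\flat=\mathfrak O/(Z)\quad(\lambda=0).$$

In the exceptional case put $t=\varepsilon^+$, which is odd and central, with $t^2=1$. In the other cases put $t=\sqrt{-1}\,s_0e_0$, which is odd and supercommutes with $B^\flat$, with $t^2=-1$. In both situations, the map that fixes even elements and sends an odd element $u$ to $ut$ is an algebra isomorphism from $\mathfrak O^\flat$ to the even part of $\mathfrak O^\flat\oplus\mathfrak O^\flat t$.

If $n$ is even or $\lambda\ne0$, then $B^+=B^\flat\oplus B^\flat t$. Lemma 3.2 then gives

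$$\mathfrak O^\flat\cong p(\mathfrak J^+\otimes\mathcal C^+_{\bar0})p .$$

For even $n$ this is the claim, since $\mathcal C^+_{\bar0}$ is a matrix algebra. For odd $n$ the image of $Z$ is $\pm\lambda\varepsilon^+$, so the factor $\mathfrak O^\lambda$ of $\mathfrak O^\flat$ corresponds to one of the two half-spin modules.

If $n$ is odd and $\lambda=0$, then $B^+$ is free over $B^\flat$ on $1,t,\varepsilon^+,t\varepsilon^+$. We obtain $p(\mathfrak J^+\otimes\mathcal C^+_{\bar 0})p\cong\mathfrak O^\flat\otimes\mathbb C[\varepsilon^+]$, and either half-spin module will do.

The same argument applies with $H/I$ in place of $H$ and with $H^0/I^{\rm fin}$ in place of $H^0$. This gives the last statement. ∎

**Lemma 3.4.** *The map $\mathfrak p\mapsto p(\mathfrak p\otimes\operatorname{End}\mathbb S)p$ is a bijection between the prime ideals of infinite codimension in $\mathfrak J^+$ and those in $\mathfrak O^\lambda$. It preserves inclusions, primitivity and the Gelfand–Kirillov dimension of the quotient.*

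*Proof.* Let $\mathfrak k\subset\mathfrak J^+$ be the ideal generated by the matrix entries of $p$ on $\mathbb S$. If $n$ is odd, $p$ commutes with $s_0e_0$. So $\mathfrak k$ also contains the entries of $p$ on the other half-spin module.

In all cases, then, $\mathfrak k$ contains every Clifford coefficient of $p$. By (3.1) it contains every $\ell_{ij}$. Thus $\mathfrak J^+/\mathfrak k$ is a quotient of $\mathbb CW^+$, and no prime of infinite codimension contains $\mathfrak k$.

The rest is the standard correspondence between the primes of a corner $p\mathcal Ap$ and the primes of $\mathcal A$ not containing $p$. Dimensions are preserved because a prime Noetherian algebra $\mathcal A$ acts faithfully on $\mathcal Ap$, which is finitely generated over $p\mathcal Ap$. ∎

## 4. Prime ideals of the reduced algebra

In this section $(V,W,\kappa)$ is again arbitrary.

### 4.1. Isotropic planes

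Let $\pi:V^2\to\operatorname{Spec}\mathsf P^G$ be the quotient map. Call $(a,b)$ *stable* if $a$ and $b$ are linearly independent. The unstable pairs form $\pi^{-1}(0)$, and every other fibre is a single $(G\times W)$-orbit. The group $G$ acts freely on the stable pairs.

The symbols of $\mathfrak s$ are the components of the moment map

$$\mu(a,b)=\big((a,a),(a,b),(b,b)\big).$$

Put $Y=\mu^{-1}(0)$. For an ideal $\mathfrak a\subset\mathfrak J$, let $\mathcal V(\mathfrak a)\subset\pi(Y)$ be the support of $\operatorname{gr}(\mathfrak J/\mathfrak a)$. Its dimension is $\operatorname{GKdim}\mathfrak J/\mathfrak a$.

The variety $\pi(Y)$ has finitely many symplectic leaves, since away from the origin it is a symplectic orbifold. By Losev's appendix to [ES], it follows that every prime ideal of $\mathfrak J$ is primitive.

For a parabolic subgroup $W'$, let $Y_U$ be the set of stable pairs in $Y\cap(V''\oplus V'')$ whose span meets $U$, and put $X_U=\pi(Y_U)$. If $d\le3$, then $V''$ contains no totally isotropic plane and $Y_U$ is empty.

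If $d\ge4$, then $Y_U$ is smooth of dimension $2d-3$, and $X_U=Y_U/(G\times N)$ has dimension $2d-6$. The boundary $\overline X_U\setminus X_U$ consists of the origin and the images of stable pairs lying in the nondegenerate hyperplanes $V''\cap\alpha^\perp$. It therefore has codimension at least two.

For a connected component $C$ of $Y_U$, let $\Gamma_C$ be the group of orthogonal maps of $V''$ that preserve every plane in $C$.

- If $d\ge5$, there is one component and $\Gamma_C=\{\pm1\}$.
- If $d=4$, there are two components, given by the two rulings of the quadric. The groups $\Gamma_C$ are the two normal subgroups $\mathsf{SL}(2)$ of $\mathsf{SO}(V'')$.

In both cases, $\Gamma_C$ acts with determinant one on these planes.

**Definition 4.1.** For a cuspidal pair with $d\ge4$, let $\Xi(W',L)$ be the set of $N_L$-orbits of pairs $(C,\rho)$, where $C$ is a component of $Y_U$ and $\rho\in\operatorname{Irr}(N_L\cap\Gamma_C)$.

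**Theorem 4.2.** *Let $(W',L)$ be a cuspidal pair and $I=I(W',L)$.*

1. *If $d\le3$, then $\mathfrak J/\Theta(I)$ is finite-dimensional.*
2. *If $d\ge4$, then $\dim\mathcal V(\Theta(I))=2d-6$. The primes $\mathfrak p\supset\Theta(I)$ with $\dim\mathcal V(\mathfrak p)=2d-6$ are in bijection with $\Xi(W',L)$.*
3. *Every prime ideal of infinite codimension in $\mathfrak J$ arises as in (2), from exactly one conjugacy class of cuspidal pairs.*

The proof occupies the rest of this section.

### 4.2. Construction of the ideals

Put $\bar{\mathfrak J}=\mathfrak J/\Theta(I)=(\bar H/\bar H\mathfrak s)^G$, with the filtration induced by $F$.

**Lemma 4.3.** *The algebra $\operatorname{gr}\bar{\mathfrak J}$ is finite over $\mathsf P^G$. If $d\le3$, it is finite-dimensional. If $d\ge4$, its support is $\overline X_U$, and its restriction to $X_U$ is a product of sheaves of algebras $\mathcal B_i$, $i\in\Xi(W',L)$. Each $\mathcal B_i$ is torsion-free on one component of $X_U$ and has simple generic fibre.*

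*Proof.* By Lemma 2.4, $\operatorname{gr}(\bar H/\bar H\mathfrak s)$ is finite over $\mathsf P$ and supported on $W\cdot(Y\cap(V''\oplus V''))$. This gives the finiteness, the case $d\le3$ and the upper bound on the support.

Let $d\ge4$. The Chevalley–Eilenberg complex $\bar H\otimes\bigwedge\mathfrak s$, for right multiplication by $\mathfrak s$, is a filtered complex of left $H$-modules. Its associated graded complex is the Koszul complex of $\mu$ on $\operatorname{gr}_F\bar H$. Along $Y_U$ we have $\operatorname{gr}_F\bar H=\Lambda$, and $\mu$ is a submersion on $V''\oplus V''$. So the higher Koszul homology vanishes there. Consequently $\operatorname{gr}(\bar H/\bar H\mathfrak s)=\Lambda/\Lambda\mu$ along $Y_U$, and

$$\operatorname{gr}\bar{\mathfrak J}\big|_{X_U}=\pi_*(\operatorname{End}\mathcal E\otimes\mathcal O_{Y_U})^{G\times N_L}.$$

This sheaf is torsion-free and generically semisimple.

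Let $v\in C$ and $\gamma\in N_L\cap\Gamma_C$. There is a unique $g_\gamma(v)\in G$ such that $(g_\gamma(v),\gamma)$ fixes $v$. It depends regularly on $v$ and is unchanged when $v$ is rescaled. For general $v$, these elements form the whole stabiliser of $v$ in $G\times N_L$.

This stabiliser is isomorphic to $N_L\cap\Gamma_C$. It permutes the cosets $W'w$ freely, so every irreducible representation $\rho$ occurs in $\mathcal E$. The projectors onto the isotypic components are therefore nonzero $G$-equivariant sections of $\operatorname{End}\mathcal E$ over $C$. At a general point they are the primitive central idempotents of the commutant of the stabiliser.

The group $N_L$ permutes these projectors as it permutes the pairs $(C,\rho)$. Their orbit sums are central idempotents of degree zero, and they define the $\mathcal B_i$. The generic centre of $\mathcal B_i$ consists of the $(G\times N_L)$-invariant rational functions on $\coprod_{(C,\rho)\in i}C$. This is a field, so the generic fibre is simple. ∎

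**Proposition 4.4.** *Statement (2) of Theorem 4.2 holds.*

*Proof.* Cover $X_U$ by finitely many principal open subsets of $\overline X_U$ defined by homogeneous elements $g\in\mathsf P^G$. Microlocalisation [AVV] gives complete filtered algebras $\hat{\mathfrak J}_g$ with associated graded algebras $(\operatorname{gr}\bar{\mathfrak J})[g^{-1}]$, together with compatible maps $\hat{\mathfrak J}_g\to\hat{\mathfrak J}_{gg'}$. Let $\mathcal A$ be the algebra of compatible families of elements. Then

$$\operatorname{gr}\mathcal A\subset\Gamma\Big(X_U,\prod_i\mathcal B_i\Big).$$

The right-hand side is finite over $\mathsf P^G$, because the sheaves are torsion-free and the boundary has codimension at least two.

By completeness, the unit of $\mathcal B_i$ lifts to an idempotent $\epsilon_i$ of degree zero in each $\hat{\mathfrak J}_g$. A nonzero element of $\epsilon_i\hat{\mathfrak J}_g(1-\epsilon_i)$ or of $(1-\epsilon_i)\hat{\mathfrak J}_g\epsilon_i$ would have zero symbol, so $\epsilon_i$ is central. A central lift is unique, since there is no nonzero idempotent of negative degree. Hence the lifts glue to central idempotents $\epsilon_i\in\mathcal A$ with sum one.

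Let $\mathfrak a_i$ be the kernel of $\bar{\mathfrak J}\to\epsilon_i\mathcal A$, and filter $\bar{\mathfrak J}/\mathfrak a_i$ as a subalgebra of $\epsilon_i\mathcal A$. Its associated graded algebra lies between the image of $\operatorname{gr}\bar{\mathfrak J}$ and $\Gamma(X_U,\mathcal B_i)$. So it is finite over $\mathsf P^G$ and is an order in the simple generic fibre of $\mathcal B_i$. Thus $\mathfrak a_i$ is prime and $\dim\mathcal V(\mathfrak a_i)=2d-6$.

The generic composition factors of an associated graded module do not depend on the good filtration. Therefore the $\mathfrak a_i$ are distinct.

Finally, $\mathfrak n=\bigcap\mathfrak a_i$ is the kernel of $\bar{\mathfrak J}\to\mathcal A$. So $\operatorname{gr}\mathfrak n$ is supported on the boundary, and $\operatorname{GKdim}\mathfrak n<2d-6$. Let $\mathfrak p\subset\bar{\mathfrak J}$ be a prime whose quotient has dimension $2d-6$. Every nonzero ideal of $\bar{\mathfrak J}/\mathfrak p$ contains a regular element, and so has dimension $2d-6$ as a module. Hence $\mathfrak p\supset\mathfrak n$, and $\mathfrak p\supset\mathfrak a_i$ for some $i$. A strict inclusion would lower the dimension, so $\mathfrak p=\mathfrak a_i$. ∎

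### 4.3. Exhaustion

Fix a prime $\mathfrak p\subset\mathfrak J$ of infinite codimension. Let $M$ be the quotient of $Q$ by the largest $H$-submodule whose $G$-invariants lie in $\mathfrak p$. Then:

- $M$ is an $H$–$\mathfrak J$-bimodule on which $\mathfrak s$ acts locally finitely;
- $M^G=\mathfrak J/\mathfrak p$;
- every nonzero $H$-submodule of $M$ has nonzero invariants.

Moreover, an ideal $I\subset H$ annihilates $M$ if and only if $\Theta(I)\subset\mathfrak p$.

**Lemma 4.5.** *Every nonzero sub-bimodule $K\subset M$ contains an $H$-submodule isomorphic to $M$.*

*Proof.* The nonzero ideal $K^G$ of $\mathfrak J/\mathfrak p$ contains a regular element $c$. Right multiplication by $c$ maps $M$ onto $Hc\subset K$. Its kernel has no invariants, so it is zero. ∎

**Proposition 4.6.** *There is a cuspidal pair $(W',L)$ such that $\operatorname{Ann}_HM=I(W',L)$ and $M$ embeds in $M[f^{-1}]$.*

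*Proof.* The adjoint action of each element of $\mathbb C[V]^W$ is locally nilpotent. So the support of $M$ in $V/W$ is the zero set of the annihilator of the generator $1$. Choose a point of $V$ over this support whose stabiliser $W'$ has $d$ maximal. Then $M[f^{-1}]$ is nonzero and supported on $WU$. The $f$-torsion of $M$ is a sub-bimodule, and by Lemma 4.5 it is zero.

We claim that $\Delta'$ is locally nilpotent on $M_U:=M[f^{-1}]_U$. The $x_a$ with $a\in V'$ act locally nilpotently, so $M_U$ is a union of $H'$-modules in the highest weight category $\mathcal O$ [GGOR]. In particular, it is a sum of generalised eigenspaces of $h'$. Transport this grading to the other components of $M[f^{-1}]$ using $W$.

Let $u\in M_U$ have weight $c$, and choose $j$ with $f^ju\in M$. The components of $f^ju$ have weights in $c+\mathbb N$, and the component of weight $c$ is $(f|_U)^ju$. In (2.2), the operator $\Delta'$ lowers weights by two, and no other term lowers them. So the component of weight $c-2k$ of $\Delta^kf^ju$ is $(f|_U)^j\Delta'^ku$. Since $\Delta$ is locally nilpotent on $M$, the claim follows.

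Take a simple $H'$-submodule $L\subset M_U$. Both $|x'|^2$ and $\Delta'$ are locally nilpotent on $L$, so its weights are symmetric about zero. They are bounded above and have finite multiplicities. Thus $L$ is finite-dimensional.

The sum of all $H'$-submodules of $M_U$ isomorphic to $N$-conjugates of $L$ is stable under $N$ and $\mathcal D(U)$. It gives a nonzero submodule of $M[f^{-1}]$ killed by $I=I(W',L)$, and this submodule meets $M$. So the elements of $M$ killed by $I$ form a nonzero sub-bimodule, and Lemma 4.5 gives $IM=0$.

Now $M[f^{-1}]$ is a nonzero module over the simple algebra $\mathcal D_L$. Hence $\operatorname{Ann}_HM=I$. ∎

**Proposition 4.7.** *For this pair, $d\ge4$ and $\dim\mathcal V(\mathfrak p)=2d-6$.*

*Proof.* The module $M$ is generated by a $G$-invariant vector. Hence $\operatorname{Ch}M$ is a $(G\times W)$-stable subvariety of $Y$, and $\pi(\operatorname{Ch}M)=\mathcal V(\mathfrak p)$.

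On a monomial of $h$-weight $j$, the total degree equals $j$ plus twice the degree in $\xi$. So $\operatorname{Ch}M$ may also be computed from the filtration by degree in $\xi$. Since $M[f^{-1}]$ is finitely generated over $\mathcal D_L$, the $\mathcal D(U)$-module $M_U$ is coherent. By (2.1), its characteristic variety is $\operatorname{Ch}M\cap(U\times V'')$.

Suppose that this variety contains no stable pair. Then it lies in $\{(a,ta):(a,a)=0,\ t\in\mathbb C\}$, which has dimension at most $d$. So $M_U$ is holonomic, and its endomorphism algebra is finite-dimensional [HTT]. But $\mathfrak J/\mathfrak p$ acts faithfully on $M_U$ from the right, a contradiction. Thus $K=\operatorname{Ch}M\cap Y_U$ is nonempty and $d\ge4$.

Characteristic varieties of $\mathcal D$-modules are coisotropic [HTT]. Using $G$-translation, we see that $K/G$ is coisotropic in the symplectic manifold $Y_U/G$.

It is also invariant under the Hamiltonian flow of every homogeneous $z\in\mathsf P^G$. Indeed, lift $z$ to $\tilde z\in H^G$. The operator $m\mapsto\tilde zm-m\tilde z$ sends $u\cdot1$ to $[\tilde z,u]\cdot1$. It therefore induces an operator on $\operatorname{gr}M$ that satisfies the Leibniz rule with respect to $\{z,\cdot\}$. So the annihilator of $\operatorname{gr}M$ in $\mathsf P$ is stable under $\{z,\cdot\}$.

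Take a general point $y$ of a component $K_1$ of $K/G$. Let $\Gamma\subset N$ be its stabiliser and put $T=T_y(Y_U/G)$. Since $y$ is general, $\Gamma$ fixes $K_1$ pointwise. So the coisotropic space $T_yK_1$ lies in the symplectic subspace $T^\Gamma$, which forces $T^\Gamma=T$.

The map $Y_U/G\to X_U$ is therefore étale at $y$, and the Hamiltonian vector fields of $\mathsf P^G$ span $T$. Hence $\dim K_1=2d-6$. This gives $\dim\mathcal V(\mathfrak p)\ge2d-6$, and Lemma 4.3 gives the reverse inequality. ∎

*Proof of Theorem 4.2.* Statement (1) is in Lemma 4.3, and (2) is Proposition 4.4. Existence in (3) follows from Propositions 4.6 and 4.7.

For uniqueness, suppose that $\mathfrak p$ also arises from $(W_1,L_1)$. Then $I(W_1,L_1)\subset\operatorname{Ann}_HM=I(W',L)$. Both pairs have the same $d$, which is determined by $\dim\mathcal V(\mathfrak p)$. By Lemma 2.4, the quotients by these two prime ideals have the same Gelfand–Kirillov dimension. So the ideals are equal. ∎

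## 5. Primitive ideals of the symmetry algebra

Say that a primitive ideal $\mathfrak p\subset\mathfrak O^\lambda$ *lies over* $(I,J)$ if

$$\mathfrak p\supset\Theta(I,J)\qquad\text{and}\qquad\operatorname{GKdim}\mathfrak O^\lambda/\mathfrak p=\operatorname{GKdim}\mathfrak O^\lambda/\Theta(I,J).$$

For a cuspidal pair of $W$, put $\nu(W',L)=2$ if some element of $N_L$ acts as $-1$ on $V''$. Otherwise put $\nu(W',L)=1$.

**Theorem 5.1.** *Let $V$, $W$, $\kappa$ and $\lambda$ be arbitrary. Every primitive ideal of infinite codimension in $\mathfrak O^\lambda$ lies over exactly one pair $(I,J)$, where $I=I(W',L)$ is a primitive ideal of $H$ and $J$ is $J_\lambda$ or $J_\lambda^{\rm fin}$. With $d$ the dimension of the fixed space of $W'$, the pairs that occur are the following.*

| $J$ | Condition on $I$ | GK dimension of the quotient | Number of ideals over $(I,J)$ |
|---|---|---|---|
| $J_\lambda$, with $\lambda\ne0$ or $n$ odd | $d\ge3$ | $2d-4$ | $\nu(W',L)$ |
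| $J_0$, with $n$ even | $d\ge3$ | $2d-4$ | $2$ if $d=3$ and $N_L\subset\mathsf{SO}(V'')$; otherwise $1$ |
| $J_\lambda^{\rm fin}$, with $\lambda\in\frac12+\mathbb Z$ | $d\ge5$ | $2d-6$ | $\nu(W',L)$ |
| $J_\lambda^{\rm fin}$, with $\lambda\in\frac12+\mathbb Z$ | $d=4$ | $2$ | $\#\,\Xi(W',L)$ |

*Proof.* By Proposition 3.3 and Lemma 3.4, it suffices to apply Theorem 4.2 to $(V^+,W^+)$. A cuspidal pair of $W^+$ is the product of a cuspidal pair of $W$ and one of the rank-one factor. There are two possibilities for the latter.

First suppose that the second factor is the trivial pair. It corresponds to the zero ideal of $H^0$, hence to $J_\lambda$. Then $d^+=d+1$. We have $N_L^+=N_L\times\langle s_0\rangle$, except for even $n$ and $\lambda=0$, where $N_L^+=N_L$.

Every element of $N_L^+$ preserves the new coordinate line, and an element of $\Gamma_C$ with a real eigenvector is $\pm1$. So $N_L^+\cap\Gamma_C\subset\{\pm1\}$. This group has order $\nu(W',L)$ when $s_0\in N_L^+$, and it is trivial in the exceptional case. It is central, so $N_L^+$ fixes its characters. When $d^+=4$, the two rulings are exchanged exactly when $N_L^+$ contains an element of determinant $-1$. This gives the first two rows.

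Otherwise the second factor is $\langle s_0\rangle$ with its finite-dimensional simple module. Then $\lambda\in\frac12+\mathbb Z$, the ideal is $J^{\rm fin}_\lambda$, and we have $d^+=d$ and $N_L^+=N_L$. This gives the last two rows. ∎

**Corollary 5.2.** *Let $n\ge4$. All infinite-dimensional primitive quotients of $\mathfrak O^\lambda$ have the maximal Gelfand–Kirillov dimension $2n-4$ if and only if both of the following hold:*

1. *$\lambda\notin\frac12+\mathbb Z$;*
2. *there is no cuspidal pair $(W',L)$ with $W'$ of rank between $1$ and $n-3$.*

*Proof.* Read off the third column of the table. ∎

**Example 5.3.** Let $W=\mathsf D_{2m_1}\times\mathsf D_{2m_2}$ act in dimension four, as in [DLO], and let $\lambda\neq0$. Put $\nu=2$ if $m_1$ and $m_2$ are both even, and $\nu=1$ otherwise. The primitive ideals of infinite codimension in $\mathfrak O^\lambda$ are:

- $\nu$ ideals with quotient of dimension $4$;
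- for each class of reflections with $\kappa_\alpha\in\frac12+\mathbb Z$, a further $\nu$ ideals with quotient of dimension $2$;
- if $\lambda\in\frac12+\mathbb Z$, a further $\lfloor g/2\rfloor+1$ ideals with quotient of dimension $2$, where $g=\gcd(m_1,m_2)$.

For the last count, reflections exchange the two rulings. The group $W\cap\Gamma_C$ is cyclic of order $g$, and a product of one reflection from each factor inverts it.

## 6. Dimension four and symplectic reflection algebras

We first take $\dim V=5$. Let $\mathbb S$ be a four-dimensional $\mathcal C$-module. It carries a symplectic form with $\omega(e_iu,v)=\omega(u,e_iv)$. The operators $1,e_1,\dots,e_5$ span the self-adjoint operators, and the $e_ie_j$ with $i<j$ span $\mathfrak{sp}(\mathbb S)$. Each $\gamma_\alpha$ is an involution with a two-dimensional fixed space, so it is a symplectic reflection.

Let $\widetilde W\subset\mathsf{Pin}(5)$ be the double cover of $W$. Denote its central element $-1$ by $z$, and its element $\gamma_\alpha$ by $\tilde s_\alpha$. Let $\mathsf H_\kappa(\widetilde W)$ be the quotient of $T(\mathbb S)\rtimes\widetilde W$ by the relations

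$$[u,v]=\omega(u,v)+\sum_{\alpha\in R}\kappa_\alpha\,\omega(u,v-\gamma_\alpha v)\,\tilde s_\alpha,\qquad u,v\in\mathbb S. \tag{6.1}$$

If $-1\notin W$, then $\widetilde W$ acts faithfully on $\mathbb S$, and this is a symplectic reflection algebra in the sense of [EG]. If $-1\in W$, the kernel of the action splits off, and the algebra is a product of two symplectic reflection algebras. In both cases $\operatorname{gr}\mathsf H_\kappa(\widetilde W)=S(\mathbb S)\rtimes\widetilde W$. Put $e_\pm=\frac12(1\pm z)$.

**Theorem 6.1.** *Let $\dim V=5$, and let $q=\operatorname{diag}(1,p)\in\mathfrak J\otimes\operatorname{End}(\mathbb C\oplus\mathbb S)$. For every $\kappa$, there is an isomorphism*

$$\mathsf H_\kappa(\widetilde W)\cong q\big(\mathfrak J\otimes\operatorname{End}(\mathbb C\oplus\mathbb S)\big)q$$

*under which $e_+$ and $e_-$ are the two diagonal idempotents.*

*Proof.* For $u\in\mathbb S$, let $\iota_u:\mathbb C\to\mathbb S$ send $1$ to $u$, and let $\pi_u=\omega(u,\cdot)$. Define the map on generators by

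$$u\mapsto T_u=\sqrt{-2}\,(p\,\iota_u+\pi_u\,p),\qquad \tilde w\mapsto\operatorname{diag}\big(w,\ (w\otimes\tilde w)p\big).$$

The element $w\otimes\tilde w$ commutes with $p$. So these assignments respect the group law and the action of $\widetilde W$ on $\mathbb S$.

We check (6.1). By (3.1),

$$p=-\tfrac14-\tfrac12\sigma+\tfrac12\sum_{i<j}\ell_{ij}e_ie_j,$$

and $\omega(u,e_ie_jv)$ is symmetric in $u$ and $v$ for $i\neq j$. On the first block we therefore find

$$[T_u,T_v]=-2\big(\omega(u,pv)-\omega(v,pu)\big)=\omega(u,v)(1+2\sigma).$$

The operator $\iota_u\pi_v-\iota_v\pi_u$ is self-adjoint. Taking its traces against $1$ and the $e_i$ gives

$$\iota_u\pi_v-\iota_v\pi_u=-\tfrac12\Big(\omega(u,v)+\sum_i\omega(u,e_iv)e_i\Big).$$

By (3.2), on the second block we find

$$[T_u,T_v]=\Big(\omega(u,v)-2\sum_{\alpha\in R_+}\kappa_\alpha\,\omega(u,\gamma_\alpha v)\,s_\alpha\gamma_\alpha\Big)p .$$

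Since $\tilde s_{-\alpha}=z\tilde s_\alpha$, these two formulas are exactly (6.1) for $z=1$ and for $z=-1$. So we have a homomorphism.

The image of $e_+\mathsf H_\kappa(\widetilde W)e_+$ contains $W$ and all the entries $\omega(u,pv)$, hence all $\ell_{ij}$. So it is $\mathfrak J$. The other three blocks are spanned by $p\iota_u\mathfrak J$, $\mathfrak J\pi_vp$ and $p\iota_u\mathfrak J\pi_vp$. Thus the homomorphism is surjective.

For injectivity we compare dimensions. The part of $e_+\mathsf H_\kappa(\widetilde W)e_+$ of degree at most $2k$ has dimension $|W|\dim S^{\rm even}(\mathbb S)_{\le2k}$. It maps onto the corresponding part of $\mathfrak J$, because the $\ell_{ij}$ generate $\mathbb C[V^2]^G$.

On the other hand, $\dim Y=7$, so $\mu$ is a regular sequence and $\operatorname{gr}\mathfrak J=(\mathbb C[V^2]/(\mu))^G\rtimes W$. The map $(a,b)\mapsto a\wedge b$ sends $Y$ onto the minimal nilpotent orbit closure in $\bigwedge^2V=S^2\mathbb S$, which is $\mathbb S/\{\pm1\}$. Hence the part of $\mathfrak J$ of degree at most $2k$ has dimension at least $|W|\dim S^{\rm even}(\mathbb S)_{\le2k}$. So the map is injective on the first block.

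Finally, nonzero elements of $\mathbb S$ are not zero divisors in $\mathsf H_\kappa(\widetilde W)$, and multiplication by them exchanges $e_+$ and $e_-$. So every nonzero ideal meets the first block, and the kernel is zero. ∎

We now return to the TAMA. For $\tau\in\operatorname{Irr}(W)$, let $\sigma_\tau$ be the scalar by which $\sigma$ acts on $\tau$.

**Corollary 6.2.** *Let $\dim V=4$, and let $W$, $\kappa$ and $\lambda$ be arbitrary. Write $\mathsf H$ for the algebra (6.1) attached to $(V^+,W^+)$. Then*

$$\mathfrak O^\lambda\cong e_-\mathsf He_- .$$

*The idempotent $e_-$ generates $\mathsf H$ as an ideal if and only if $\lambda\ne\pm(\frac12+\sigma_\tau)$ for all $\tau\in\operatorname{Irr}(W)$. In that case $\mathfrak O^\lambda$ is Morita equivalent to $\mathsf H$ and has global dimension at most four.*

*Proof.* The isomorphism follows from Proposition 3.3 and Theorem 6.1. In $\mathsf H/\mathsf He_-\mathsf H$ we have $z=1$. Since $z$ anticommutes with $\mathbb S$, the image of $\mathbb S$ is zero. By (6.1), this quotient is $\mathbb CW^+/(1+2\sigma+2\lambda s_0)$, which vanishes exactly under the stated condition. The bound on the global dimension follows from $\operatorname{gr}\mathsf H=S(\mathbb S)\rtimes\widetilde W^+$. ∎

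**Remark.** Corollary 6.2 applies in particular to the double dihedral algebra of [DLO], with $W^+=\mathsf D_{2m_1}\times\mathsf D_{2m_2}\times\mathbb Z_2$ for $\lambda\neq0$. The central character of the TAMA becomes the parameter of one additional class of symplectic reflections, given by the chirality operator on spinors and its negative.
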